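# A short proof of the desingularization of vortex rings, with the sharp core size up to the wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wan and Zhan constructed steady vortex rings of large strength λ that shrink to a circle, in a pipe, in the whole space, outside a ball and in bounded domains. We give one short proof of all four of their theorems. The main observation is that an energy maximizer lies at bounded distance, in the energy norm, from a small patch placed at *any* point of its core. A logarithmic cutoff then shows that the core has diameter $O(\lambda^{-1/2})$. This step needs no sharp expansion of the energy, so it also applies when the ring approaches a wall, where their bound was $\lambda^{-1/2+o(1)}$.

## 1. Introduction

### Setting and statement

Write $x=(r,z)$ and $y=(r',z')$ for points of $\Pi=\{r>0\}$. Put $d\nu=2\pi r\,dx$ and
$$\mathcal L\psi=-\frac1r\operatorname{div}\Big(\frac1r\nabla\psi\Big).$$
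For a domain $D\subset\Pi$, let $H$ be the completion of $C_c^\infty(D)$ in the norm $\|\varphi\|_H^2=\int r^{-2}|\nabla\varphi|^2d\nu$. If $f$ is bounded with bounded support, $Kf\in H$ denotes the weak solution of $\mathcal L(Kf)=f$, that is, $\langle Kf,\varphi\rangle_H=\int f\varphi\,d\nu$ for all $\varphi\in H$. The kernel of $K$ with respect to $\nu$ is $K(x,y)$. The *energy norm* of $f$ is
$$\|f\|=\Big(\int fKf\,d\nu\Big)^{1/2}=\sup_{\|\varphi\|_H\le1}\int f\varphi\,d\nu .\tag{1}$$

Fix $W,d,b,h>0$. We consider five cases.

| Case | $D$ | $q(x)$ | $r_*$ |
|---|---|---|---|
| 1. Pipe | $(0,d)\times\mathbb R$ | $Wr^2/2$ | $\min\{d,\,1/(16\pi^2W)\}$ |
| 2. Whole space | $\Pi$ | $Wr^2/2$ | $1/(16\pi^2W)$ |
| 3. Outside a ball | $\Pi\cap\{\lvert x\rvert>d\}$ | $\frac W2r^2(1-d^3/\lvert x\rvert^3)$ | see below |
| 4. Ball | $\Pi\cap\{\lvert x\rvert<b\}$ | $0$ | $b$ |
| 5. Finite cylinder | $(0,b)\times(-h,h)$ | $0$ | $b$ |

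In case 3, $r_*$ maximizes the strictly concave function $t-8\pi^2Wt^2+8\pi^2Wd^3/t$ on $[d,\infty)$. In every case $q\ge0$ on $D$.

Let $x_*=(r_*,0)$. Then $x_*\in D$ in case 2, in case 1 if $W>1/(16\pi^2d)$, and in case 3 if $W<1/(24\pi^2d)$. Otherwise $x_*$ lies on the *wall* $\partial D\cap\Pi$.

**Theorem.** *For all large $\lambda$, and for all $\lambda>1/\nu(D)$ in cases 4 and 5, there are $\mu_\lambda>0$ and an open set $\Omega_\lambda\Subset D$ such that*
$$\zeta_\lambda=\lambda\mathbf 1_{\Omega_\lambda},\qquad \psi_\lambda=K\zeta_\lambda-q\log\lambda-\mu_\lambda$$
*have the following properties.*

**(i)** *For $1<p<\infty$ and $0<\alpha<1$ we have $\psi_\lambda\in W^{2,p}_{\rm loc}(D)\cap C^{1,\alpha}_{\rm loc}(\overline D)$, and $\psi_\lambda\in C^{1,\alpha}(\overline D)$ in cases 1, 4, 5. Moreover $\mathcal L\psi_\lambda=\zeta_\lambda$ a.e., and the steady Euler equation holds weakly:*
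$$\int_D\zeta_\lambda\nabla^\perp\psi_\lambda\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(D).$$

**(ii)** *$\Omega_\lambda=\{x\in D:\psi_\lambda(x)>0\}$ and $\lambda\nu(\Omega_\lambda)=1$.*

**(iii)** *As $\lambda\to\infty$,*
$$C^{-1}\lambda^{-1/2}\le\operatorname{diam}\Omega_\lambda\le C\lambda^{-1/2},\qquad \sup_{x\in\Omega_\lambda}|x-x_*|\to0 .$$
*If $x_*\in D$, this supremum is $O(1/\log\lambda)$, and*
$$\mu_\lambda=\Big(\frac{r_*}{8\pi^2}-q(x_*)\Big)\log\lambda+O(1).$$

**(iv)** *The velocity $\mathbf v_\lambda=r^{-1}(-\partial_z\psi_\lambda\,\mathbf e_r+\partial_r\psi_\lambda\,\mathbf e_z)$ is tangent to the wall. As $r\to0$, its radial component tends to zero and its axial component has a finite limit. In cases 1–3 it tends to $-W\log\lambda\,\mathbf e_z$ at infinity.*

**(v)** *Choose any $a_\lambda\in\Omega_\lambda$. Then $K\zeta_\lambda-K(\cdot,a_\lambda)\to0$ in $C^{1,\alpha}_{\rm loc}(D\setminus\{x_*\})$. The convergence also holds in $W^{1,p}(D')$ and $L^s(D')$ for every bounded open $D'\subset D$, $1\le p<2$ and $1\le s<\infty$. In cases 4 and 5 it holds in $W_0^{1,p}(D)$.*

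### Previous results

Thin rings in the whole space go back to Fraenkel [11] and Friedman–Turkington [13]. A perturbative construction with finer information is in [5]. Burton [3] obtained rings in a pipe. De Valeriola and Van Schaftingen [10] treated cases 1–3 with a power nonlinearity in place of the step function.

Cao, Wan and Zhan [6, Theorems 2.4, 2.7, 2.10, 2.11] obtained the theorem above with a weaker form of (iii). They state no rate for the position. When $x_*$ is on the wall, their diameter estimate is $\lambda^{-1/2+o(1)}$. The same loss at the wall occurs in [10] and, for the lake equations, in [9].

The proof in [6] follows Turkington's method [17], as do the later treatments [4, 8, 9]. It bounds the energy of the core by a Sobolev inequality, derives a precise lower bound for $\mu_\lambda$, and splits the potential into near and far parts. It then locates in turn the inner radius, the impulse and the outer radius, and bootstraps to the diameter $\lambda^{-1/2+o(1)}$. The sharp diameter takes an expansion of the energy up to $O(1)$ and a further splitting. That expansion is obtained only when $x_*\in D$.

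### What is new

1. **A simpler proof.** The chain just described is replaced by Steps 1–4 of Section 4. The sharp diameter comes first, and the position follows from it. There is no bootstrap, no compactness argument in an unbounded domain and no linearized problem. All five cases are treated together.
2. **The sharp diameter at the wall.** The bound $C\lambda^{-1/2}$ holds in every case. For $x_*\in\partial D$ it is, to my knowledge, new.

The variational principle is that of Benjamin [2] and Turkington [17]. Confining the vorticity to a window is a standard device, used in [6] for case 3. The elementary inequality (3) below also appears in Cao–Wang–Wang [7, §3], where it is used to prove regularity of the boundary of planar patches. The new step is to test (3) with a patch centred at an arbitrary point of the core.

No result on vortex rings is assumed. We use textbook facts about Sobolev functions and the Laplacian [14], and the Hardy–Littlewood and Pólya–Szegő inequalities for Steiner symmetrization (see [12, Appendix I]).

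## 2. The Green function

This section is linear and classical; proofs are included for completeness. Let $G$ denote the kernel $K$, and the corresponding operator, when $D=\Pi$.

**Lemma 1.**

**(a)** *The kernel $K$ is symmetric, $0<K\le G$, and $G-K$ is smooth on $D\times D$. For $y\in D$, $K(\cdot,y)$ vanishes continuously on $\partial D$.*

**(b)** *Uniformly for $x\ne y$ in a compact subset of $\Pi$,*
$$G=\frac r{4\pi^2}\log\frac1{|x-y|}+O(1),\qquad(\nabla_x+\nabla_y)G=\frac12\Big(\frac1r+\frac1{r'}\Big)G\,\mathbf e_r+O(1).$$

**(c)** *We have $G\le rr'/|x-y|$. For $x,y$ in a bounded subset of $D$, we have $|\nabla_xK|\le C/|x-y|$.*

**(d)** *If $f$ is bounded with bounded support, then $Kf=r^2\phi$, where $\phi\in W^{2,p}_{\rm loc}(D)$ vanishes on the wall and $\|\phi\|_{C^{1,\alpha}(\overline D\cap B_1(x))}\le C_{f,\alpha}(1+|x|)^{-3}$. Here $p<\infty$ and $\alpha<1$ are arbitrary.*

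*Proof.* We use the five-dimensional lifting [16, 1]. Regard functions of $(r,z)$ as functions of $X=(X',z)\in\mathbb R^4\times\mathbb R$, with $r=|X'|$. After adding the interior axis points, $D$ becomes a domain $\widehat D\subset\mathbb R^5$ that is either convex or the exterior of a ball. Direct computation gives
$$dX=\pi r^2d\nu,\qquad\mathcal L(r^2\phi)=-\Delta_X\phi,\qquad\pi\|r^2\phi\|_H^2=\int|\nabla\phi|^2dX\quad(\phi\in C_c^\infty(D)).$$
The axis has zero capacity in $\mathbb R^5$. Hence $Kf=r^2\phi$, where $\phi$ is the finite-energy solution of $-\Delta\phi=f$ in $\widehat D$ with zero boundary values. If $\mathcal G$ is the Dirichlet Green function of $\widehat D$, then
$$K(x,y)=\pi r^2r'^2\operatorname*{avg}_{\omega\in S^3}\mathcal G\big((re_1,z),(r'\omega,z')\big),\qquad0<\mathcal G(X,Y)\le\frac1{8\pi^2|X-Y|^3}.\tag{2}$$
The last bound is an equality when $D=\Pi$.

Part (a) follows from the corresponding properties of $\mathcal G$. Also $|\phi|\le C_f(1+|X|)^{-3}$, so the interior and boundary $W^{2,p}$ estimates [14, Ch. 9] give (d). In case 5, first reflect $\phi$ oddly across the flat ends; this removes the edges.

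Let $\sigma=|x-y|/(2\sqrt{rr'})$ and $t=\sin(\theta/2)$, where $\theta$ is the angle between $\omega$ and $e_1$. The two points in (2) satisfy $|X-Y|^2=4rr'(\sigma^2+t^2)$, so
$$\operatorname*{avg}_\omega|X-Y|^{-k}=\frac{16}{\pi}\,\frac{I_k(\sigma)}{(4rr')^{k/2}},\qquad I_k(\sigma)=\int_0^1\frac{t^2\sqrt{1-t^2}}{(\sigma^2+t^2)^{k/2}}\,dt .$$
In particular $G=\sqrt{rr'}\,I_3(\sigma)/(4\pi^2)$. We have
$$I_3\le\frac1\sigma,\qquad I_4\le\frac\pi{2\sigma},\qquad|I_3'|\le3\sigma\int_0^\infty\frac{t^2\,dt}{(\sigma^2+t^2)^{5/2}}=\frac1\sigma .$$
The first bound gives the first assertion of (c).

Deleting the factor $\sqrt{1-t^2}$ changes $I_3$ by at most $1/2$ and leaves $\sinh^{-1}(1/\sigma)-(1+\sigma^2)^{-1/2}$. Thus $I_3=\log(1/\sigma)+O(1)$ for bounded $\sigma$. Since $|\sqrt{rr'}-r|\le|x-y|$, the first formula in (b) follows. The second follows from $|\sigma I_3'|\le1$, because $\nabla_x+\nabla_y$ annihilates $|x-y|$.

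It remains to bound $\nabla_xK$. It suffices to show that $|\nabla_X\mathcal G|\le C|X-Y|^{-4}$ on bounded sets, since (2) then gives
$$|\nabla_xK|\le2G/r+CI_4(\sigma)\le C/|x-y|.$$
We use the usual barrier argument (cf. [15]). Let $s=c|X-Y|$, with $c\le1/8$ fixed so small that $\widehat D$ has an exterior ball of radius $s$ at every boundary point. In $\widehat D\cap B_{4s}(X)$, the function $u=\mathcal G(\cdot,Y)$ is harmonic and $0<u\le s^{-3}$.

Put $\delta=\operatorname{dist}(X,\partial\widehat D)$. If $\delta\ge s$, the interior gradient estimate suffices. Otherwise let $B_s(Z)$ be an exterior ball at a boundary point nearest to $X$. The maximum principle gives $u\le2(s^{-3}-|\cdot-Z|^{-3})$ in $\widehat D\cap B_{2s}(Z)$, so $u(X)\le6\delta s^{-4}$. As $u$ is positive and harmonic in $B_\delta(X)$, we get $|\nabla u(X)|\le5u(X)/\delta\le30s^{-4}$. ∎

## 3. Maximizers

Put $L=\log\lambda$. Let $Q\subset D$ be bounded and open, with $\lambda\nu(Q)>1$. Define
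$$\mathcal A=\Big\{\beta:\ 0\le\beta\le\lambda\mathbf 1_Q,\ \int\beta\,d\nu=1\Big\},\qquad E(\beta)=\frac12\|\beta\|^2-L\int q\beta\,d\nu .$$

**Lemma 2.** *$E$ attains its maximum on $\mathcal A$. For each maximizer $\zeta$ there is $\mu\in\mathbb R$ such that, with $\psi=K\zeta-Lq-\mu$ and $\Omega=Q\cap\{\psi>0\}$, we have $\zeta=\lambda\mathbf 1_\Omega=\mathcal L\psi$ a.e. and*
$$\frac12\|\beta-\zeta\|^2\le\int\psi\,(\zeta-\beta)\,d\nu\qquad\text{for all }\beta\in\mathcal A.\tag{3}$$
*In cases 1, 2, 5, if $Q$ is Steiner symmetric about $z=0$, some maximizer is even in $z$.*

*Proof.* The set $\mathcal A$ is weak-∗ sequentially compact in $L^\infty(Q)$. The functional $E$ is weak-∗ sequentially continuous on it, because $K\in L^1(Q\times Q)$ by Lemma 1(c). So a maximizer $\zeta$ exists.

All elements of $\mathcal A$ have the same mass. Hence, for any $\mu$ and any $\beta\in\mathcal A$,
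$$0\ge E(\beta)-E(\zeta)=\int\psi\,(\beta-\zeta)\,d\nu+\frac12\|\beta-\zeta\|^2 .$$
This is (3).

Choose $\mu$ so that $\lambda\nu(Q\cap\{\psi>0\})\le1\le\lambda\nu(Q\cap\{\psi\ge0\})$. Then some $\beta\in\mathcal A$ equals $\lambda$ on $\Omega$ and vanishes where $\psi<0$. For this $\beta$ the right side of (3) is nonpositive, so $\zeta=\beta$. Since $\mathcal Lq=0$, we have $\mathcal L\psi=\zeta$. The first and second derivatives of a $W^{2,p}_{\rm loc}$ function vanish a.e. on each level set, so $\zeta=0$ a.e. on $\{\psi=0\}$. Thus $\zeta=\lambda\mathbf 1_\Omega$.

For the last assertion, let $*$ denote Steiner symmetrization in $z$. The function $q$ and all weights depend only on $r$, so $\zeta^*\in\mathcal A$ and $\int q\zeta^*d\nu=\int q\zeta\,d\nu$. In computing $\|\zeta\|$ by (1), we may restrict to nonnegative Lipschitz $\varphi$ with compact support in $D$. For these, $\|\varphi^*\|_H\le\|\varphi\|_H$ and $\int\zeta^*\varphi^*d\nu\ge\int\zeta\varphi\,d\nu$. Hence $\|\zeta^*\|\ge\|\zeta\|$, and $\zeta^*$ is also a maximizer. ∎

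## 4. Size and position of the core

Let $\lambda$ be large and $\varepsilon=\lambda^{-1/2}$. The constants $c,C>0$ do not depend on $\lambda$.

Take $Q=D\cap B_\rho(x_*)$. We fix $\rho\le r_*/2$ so small that $Q$ is a disc, or a disc cut by a line or circle through its centre. Let $\zeta,\mu,\psi,\Omega$ be given by Lemma 2, with $\zeta$ even in $z$ in cases 1, 2, 5.

**Test patches.** The window $Q$ is a Lipschitz domain on which $r\ge r_*/2$. So there is a constant $R$ such that, for large $\lambda$, the sets $Q_a=Q\cap B_{R\varepsilon}(a)$ satisfy
$$\nu(Q_a)>1/\lambda=\nu(\Omega)\qquad\text{for all }a\in Q.\tag{4}$$
In particular $\beta_a=\mathbf 1_{Q_a}/\nu(Q_a)$ belongs to $\mathcal A$.

For every $\beta\in\mathcal A$ and every $x$,
$$\int\frac{\beta(y)}{|x-y|}\,d\nu(y)\le\frac1\varepsilon+C\lambda\int_{B_\varepsilon(x)}\frac{dy}{|x-y|}\le\frac C\varepsilon.\tag{5}$$

**The energy of a small patch.** Suppose that $\beta\in\mathcal A$ vanishes outside $B_{A\varepsilon}(a)$, where $a=(r_a,z_a)\in Q$ and $A$ is fixed. For $x\in B_{A\varepsilon}(a)$,
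$$\log\frac1{2A\varepsilon}\le\int\log\frac1{|x-y|}\,\beta(y)\,d\nu(y)\le\log\frac C\varepsilon ,$$
where the upper bound is (5) combined with Jensen's inequality. Lemma 1(a),(b) now gives
$$G\beta=\frac{r_aL}{8\pi^2}+O(1)\ \text{ on }B_{A\varepsilon}(a),\qquad E(\beta)\le L\,\Gamma(a)+O(1),\tag{6}$$
where
$$\Gamma(x)=\frac r{16\pi^2}-q(x).$$
If $a$ stays in a compact subset of $D$, then $K\beta=G\beta+O(1)$ on $B_{A\varepsilon}(a)$, and so $E(\beta)=L\Gamma(a)+O(1)$.

We have $\Gamma(x_*)=\max_{\overline D}\Gamma>0$. The maximum is attained only on the line $r=r_*$ in cases 1, 2, 5, and only at $x_*$ in cases 3, 4. For case 3, note that $\Gamma(r,z)<\Gamma(r,0)$ if $r\ge d$ and $z\ne0$, while $\Gamma(r,z)<d/(16\pi^2)=\Gamma(d,0)$ if $r<d$.

Use $E(\zeta)\ge E(\beta_a)$ for a fixed $a\in Q$, and then let $a\to x_*$. This gives
$$\liminf_{\lambda\to\infty}E(\zeta)/L\ge\Gamma(x_*)>0.\tag{7}$$

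### Step 1. The stream function is bounded near the core

Extend $K\zeta$ by zero outside $D$. By Lemma 1(c),(d) and (5), it is $C/\varepsilon$-Lipschitz on any fixed disc. Since $L\le C/\varepsilon$, the function $\psi$ is $C/\varepsilon$-Lipschitz on $Q$.

Let $a\in\Omega$. Then $\psi(a)>0$, whereas by (4) the set $Q_a$ contains a point where $\psi\le0$. Therefore
$$|\psi|\le C\quad\text{on }Q_a,\text{ for every }a\in\Omega.\tag{8}$$
In particular $0<\psi\le C$ on $\Omega$.

### Step 2. The core is many core radii from the boundary

By $q\ge0$, (7) and (8),
$$\mu=\int(K\zeta-Lq-\psi)\,\zeta\,d\nu\ge2E(\zeta)-C\ge cL.\tag{9}$$
Now $K\zeta>\mu$ on $\Omega$ and $K\zeta=0$ on $\partial D$. The Lipschitz bound gives
$$\operatorname{dist}(\Omega,\partial D)\ge cL\varepsilon.\tag{10}$$

### Step 3. The diameter

This is the main step. Insert $\beta=\beta_a$ in (3) and use (8):
$$\boxed{\ \|\beta_a-\zeta\|\le C_0\quad\text{for every }a\in\Omega.\ }\tag{11}$$

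Fix $T>1$, and suppose that $a,a'\in\Omega$ satisfy $|a-a'|\ge(T+1)R\varepsilon$. The function
$$\varphi(x)=\min\Big\{1,\ \frac1{\log T}\log^+\frac{TR\varepsilon}{|x-a|}\Big\}$$
equals $1$ on $Q_a$ and $0$ on $Q_{a'}$, and $\int|\nabla\varphi|^2dx=2\pi/\log T$. By (10), its support lies in $D\cap\{r\ge r_*/4\}$ once $\lambda$ is large in terms of $T$. Thus $\varphi\in H$ and $\|\varphi\|_H^2\le16\pi^2/(r_*\log T)$. By (1) and (11),
$$1=\int\varphi\,(\beta_a-\beta_{a'})\,d\nu\le\|\varphi\|_H\,\|\beta_a-\beta_{a'}\|\le\frac{8\pi C_0}{\sqrt{r_*\log T}} .$$
This is false if $T$ was fixed large enough. Hence $\operatorname{diam}\Omega\le C\varepsilon$. The opposite bound follows from $\varepsilon^2=\nu(\Omega)\le C(\operatorname{diam}\Omega)^2$.

### Step 4. The position

By Step 3, (6) applies to $\beta=\zeta$ and any $a\in\Omega$. Together with (7), it gives $\inf_\Omega\Gamma\to\Gamma(x_*)$. So $\Omega$ approaches the set where $\Gamma$ is maximal. In cases 1, 2, 5, the set $\Omega$ is symmetric in $z$, so also $|z|\le C\varepsilon$ on $\Omega$. In all cases,
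$$\sup_{x\in\Omega}|x-x_*|\to0 .$$

### Step 5. Removing the window

For large $\lambda$ we have $\Omega\subset B_{\rho/2}(x_*)$. If $x\in D\setminus Q$, then Lemma 1(c), the inequality $r\le r'+|x-y|$ and (9) give
$$K\zeta(x)\le\sup_{y\in\Omega}\frac{rr'}{|x-y|}\le C<\mu .$$
Hence $\psi<0$ on $D\setminus Q$, and $\Omega=\{x\in D:\psi>0\}$. This proves (ii) for large $\lambda$. By (9) and (10), $\mu>0$ and $\Omega\Subset D$.

In cases 4 and 5, for the remaining values $\lambda>1/\nu(D)$, apply Lemma 2 with $Q=D$. Then (ii) is immediate. We have $\mu>0$, since otherwise $\psi=K\zeta-\mu>0$ everywhere and $\Omega=D$. Finally $\Omega\Subset D$, because $K\zeta$ vanishes on $\partial D$.

## 5. The remaining assertions

**Proof of (i) and (iv).** The regularity follows from Lemma 1(d); note that $r$ is bounded in cases 1, 4, 5. By (ii),
$$\zeta\nabla\psi=\lambda\nabla\psi^+\quad\text{a.e. in }D.\tag{12}$$
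So $\zeta\nabla^\perp\psi=\lambda\nabla^\perp\psi^+$ is divergence free, which is the weak Euler equation.

The function $\psi$ is constant on the wall, so $\mathbf v$ is tangent to it. Write $\psi+\mu=r^2\Phi$, where $\Phi=\phi-Lq/r^2$ and $\phi$ is given by Lemma 1(d). Then
$$\mathbf v=-r\Phi_z\,\mathbf e_r+(2\Phi+r\Phi_r)\,\mathbf e_z .$$
Here $\Phi$ is $C^1$ up to the axis. In cases 1–3, $\Phi\to-WL/2$ and $r\nabla\Phi\to0$ at infinity. This proves (iv).

**End of the proof of (iii).** Let $x_*\in D$ and $a\in\Omega$. The core now stays in a compact subset of $D$. By (6) and (8),
$$\mu=K\zeta(a)-Lq(a)+O(1)=L\Big(\frac{r_a}{8\pi^2}-q(a)\Big)+O(1).$$
It therefore suffices to prove $|a-x_*|\le C/L$. Comparing energies would give only $CL^{-1/2}$. We use instead the classical balance of forces behind the Kelvin–Hicks formula.

Let $dm=\zeta\,d\nu$, a probability measure. By (12), integration by parts and (8),
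$$\int\nabla\psi\,dm=2\pi\lambda\int r\,\nabla\psi^+dx=-\mathbf e_r\int\frac\psi r\,dm=O(1).$$
By the symmetry of $K$, Lemma 1(a),(b) and (6),
$$\begin{aligned}\int\nabla K\zeta\,dm&=\frac12\iint(\nabla_x+\nabla_y)K\,dm(x)\,dm(y)\\&=\frac{\mathbf e_r}2\int\frac{G\zeta}r\,dm+O(1)=\frac L{16\pi^2}\,\mathbf e_r+O(1).\end{aligned}$$
The double integral converges absolutely by Lemma 1(c). Also $L\int\nabla q\,dm=L\nabla q(a)+O(1)$ by Step 3. Since $\nabla\psi=\nabla K\zeta-L\nabla q$, these three relations give
$$|\nabla\Gamma(a)|\le C/L .$$

In cases 1 and 2, $\partial_r\Gamma(a)=W(r_*-r_a)$ and $|z_a|\le C\varepsilon$, so $|a-x_*|\le C/L$. In case 3, $\nabla\Gamma(x_*)=0$, and the Hessian
$$\nabla^2\Gamma(x_*)=-W\operatorname{diag}\Big(1-\frac{d^3}{r_*^3},\ \frac{3d^3}{2r_*^3}\Big)$$
is invertible because $r_*>d$. Since $a\to x_*$, we get $|a-x_*|\le C|\nabla\Gamma(a)|\le C/L$.

**Proof of (v).** Put
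$$w_\lambda=K\zeta-K(\cdot,a_\lambda)=\int\big(K(\cdot,y)-K(\cdot,a_\lambda)\big)\,\zeta(y)\,d\nu(y).$$
By (10) and Step 3, the segment from $a_\lambda$ to any $y\in\Omega$ lies in $D$ and has length at most $C\varepsilon$. Lemma 1(c) and the symmetry of $K$ give $w_\lambda=O(\varepsilon)$ on compact subsets of $D\setminus\{x_*\}$. Near such a set, $\mathcal Lw_\lambda=0$ for large $\lambda$. Interior estimates then give $w_\lambda\to0$ in $C^2_{\rm loc}(D\setminus\{x_*\})$.

Let $D_M=D\cap\{|x|<M\}$, which is a Lipschitz domain for large $M$. By Lemma 1(c), $K(\cdot,y)$ is bounded in $W^{1,p_1}(D_M)$ for each $p_1<2$, uniformly in $y\in Q$. By Minkowski's inequality, so is $w_\lambda$.

On a set of finite measure, pointwise convergence and boundedness in $L^{p_1}$ imply convergence in $L^p$ for $p<p_1$. Hence $w_\lambda\to0$ in $W^{1,p}(D_M)$ for all $p<2$. Sobolev embedding gives convergence in $L^s(D_M)$ for all $s<\infty$. In cases 4 and 5, $w_\lambda$ is continuous near $\partial D$ and vanishes there, so $w_\lambda\in W_0^{1,p}(D)$.

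This completes the proof of the theorem. ∎

## References

1. C. J. Amick and L. E. Fraenkel, The uniqueness of Hill's spherical vortex, *Arch. Rational Mech. Anal.* 92 (1986).
2. T. B. Benjamin, The alliance of practical and analytical insights into the nonlinear problems of fluid mechanics, in *Lecture Notes in Math.* 503, Springer, 1976.
3. G. R. Burton, Vortex rings in a cylinder and rearrangements, *J. Differential Equations* 70 (1987).
4. D. Cao, S. Lai, G. Qin, W. Zhan and C. Zou, Uniqueness and stability of steady vortex rings for 3D incompressible Euler equation, arXiv:2206.10165.
5. D. Cao, G. Qin, W. Yu, W. Zhan and C. Zou, Existence, uniqueness and stability of steady vortex rings of small cross-section, arXiv:2201.08232.
6. D. Cao, J. Wan and W. Zhan, Desingularization of vortex rings in 3 dimensional Euler flows, arXiv:1905.10342; *J. Differential Equations* 270 (2021). Theorem numbers and comparisons refer to the arXiv text.
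7. D. Cao, G. Wang and Y. Wang, Boundary regularity, finiteness and stability of energy-maximizing vortex patches, arXiv:2611.19694.
8. D. Cao and W. Zhan, On the steady axisymmetric vortex rings for 3-D incompressible Euler flows, arXiv:2009.13210.
9. D. Cao, W. Zhan and C. Zou, On desingularization of steady vortex for the lake equations, arXiv:1911.01037.
10. S. de Valeriola and J. Van Schaftingen, Desingularization of vortex rings and shallow water vortices by a semilinear elliptic problem, *Arch. Ration. Mech. Anal.* 210 (2013); arXiv:1209.3988.
11. L. E. Fraenkel, On steady vortex rings of small cross-section in an ideal fluid, *Proc. Roy. Soc. London A* 316 (1970).
12. L. E. Fraenkel and M. S. Berger, A global theory of steady vortex rings in an ideal fluid, *Acta Math.* 132 (1974).
13. A. Friedman and B. Turkington, Vortex rings: existence and asymptotic estimates, *Trans. Amer. Math. Soc.* 268 (1981).
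14. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
15. M. Grüter and K.-O. Widman, The Green function for uniformly elliptic equations, *Manuscripta Math.* 37 (1982).
16. W.-M. Ni, On the existence of global vortex rings, *J. Analyse Math.* 37 (1980).
17. B. Turkington, On steady vortex flow in two dimensions, I, II, *Comm. Partial Differential Equations* 8 (1983).
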